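\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\triangleright}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{\bf Nonlinear F-theory Branes\\ from Worldvolume Sectioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a nonlinear worldvolume action for the bosonic F-theory brane of every rank $n\ge4$. It keeps the manifest $E_{n(n)}$ symmetry and the linear current algebra of the quadratic theory, which is its large-tension limit. The spacetime, mixed and worldvolume section conditions combine into the section condition of $E_{n+1(n+1)}$, and the action is exactly invariant under the generalized diffeomorphisms of this larger group. We find all solutions of the three conditions. On them the one action becomes that of the string, the M2-brane, the M5-brane, or the D$k$-brane with $3\le k\le n$, in static gauge and with the complete Born--Infeld and Wess--Zumino couplings.
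\end{abstract}

\section{Introduction}

Linch and Siegel \cite{LS1,LS2} introduced branes whose spacetime coordinates $X$ and worldvolume coordinates $\sigma$ both transform under the U-duality group $E_{n(n)}$, where $n=\mathrm D+1$ for the D-dimensional type II string. For $n=5$ they found that a section condition is needed on the worldvolume, in addition to one in spacetime and a mixed one \cite{LS2}. The construction, now also called $\mathcal A$-theory, has been extended up to $n=7$ \cite{higher} and is reviewed in \cite{Areview}. Its Hamiltonian is quadratic in the currents.

In \cite{LS2} the worldvolume condition was solved by a single lightlike direction, which gives a string. A five-brane with a quadratic action was obtained in \cite{HS}, and a membrane by a different reduction in \cite{A5}. Recently it was shown, for $n=4$ and $5$, that the string is the only consistent solution of the Gau\ss{} law in the quadratic theory \cite{Gauss}. That paper leaves three questions open: whether nonlinear actions allow higher branes, what the D-brane section is, and what happens at higher rank.

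The conventional nonlinear branes also have exceptional descriptions \cite{HKi,HKa,Osten,SU}. These contain a field-dependent brane charge, whose form is found separately for each brane and duality frame. The exceptional sigma model \cite{AB} has a constant charge, but describes strings.

In this paper we answer the three questions with one action, eq.~(\ref{action}), defined for every $n\ge4$ including the Kac--Moody cases. We show the following.
\begin{enumerate}
\item The action is invariant under the generalized diffeomorphisms of $E_{n+1}$, and its charges represent the $E_{n+1}$ bracket exactly. The $E_n$ bracket and the closure of the spatial Virasoro algebra, found in \cite{LS2} for $n=5$, follow for all $n$.
\item Up to $E_n$, the solutions of the three section conditions are those in table~\ref{T:sections}.
\item On these solutions the action is that of the string, the M2-brane, the M5-brane and the D-branes, in arbitrary bosonic backgrounds.
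\end{enumerate}
The treatment is classical, bosonic and local on the worldvolume.

The idea of passing to $E_{n+1}$ comes from Matrix theory, where the rank, fluxes and momenta of the gauge theory fit into one $E_{n+1}$ multiplet \cite{Matrix}. The corresponding duality of the D3 and D4 Born--Infeld Hamiltonians on a torus was shown in \cite{HVZ}. We apply this idea to local currents and to the section conditions, using the formulation of extended geometry in \cite{CP}.

Section~\ref{S:4D} rewrites the $n=5$ theory so as to suggest the construction, which is given in section~\ref{S:action}. Section~\ref{S:algebra} derives the gauge invariance, the brackets and the quadratic limit. Section~\ref{S:sections} solves the section conditions and identifies the branes, and section~\ref{S:end} concludes.

\section{4D revisited}
\label{S:4D}

In \cite{LS2}, $X^\mu$ is a ${\bf16}$ of Spin(5,5) and $\sigma$ is a ${\bf10}$. The selfdual current and the spatial Virasoro generator are
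\begin{equation}
\dd=P+\gamma_m\partial^mX,\qquad \cS^m=\tfrac14\,\dd\gamma^m\dd .
\end{equation}
Writing $p$ for spacetime derivatives and $q$ for worldvolume derivatives, the section conditions are
\begin{equation}
\label{SUV}
\cS:\ p\gamma^mp'=0,\qquad \cU:\ q^m\gamma_mp=0,\qquad \cV:\ q^mq'_m=0 .
\end{equation}

The ${\bf27}$ of $E_6$ decomposes as $(z,p,q)\in{\bf1}\oplus{\bf16}\oplus{\bf10}$, and its cone of highest weight vectors is
\begin{equation}
zq^m+\tfrac14p\gamma^mp=0,\qquad q^m\gamma_mp=0,\qquad q^mq_m=0 .
\end{equation}
The $E_6$ section condition requires the derivatives to span a linear subspace of this cone. For derivatives in the ${\bf16}$ and the ${\bf10}$ this is (\ref{SUV}). Moreover, by the Fierz identity the vector
\begin{equation}
Z=(1,\dd,-\cS)
\end{equation}
lies on the cone for any $\dd$. It is obtained by exponentiating $\dd$, as an $E_6$ generator, on the singlet.

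The quadratic theory imposes $\cS=0$. On a membrane some components of $\cS$ are area elements, so the membrane collapses \cite{Gauss}. We will instead treat $-\cS$ as the momentum conjugate to $\sigma$, as in a static gauge, and take the length of $Z$ as the Hamiltonian density. In a flat background this is $\sqrt{1+|\dd|^2+|\cS|^2}$, with suitably normalized norms.

\section{Worldvolume Action}
\label{S:action}

\subsection{Representations}

Let $\g$ be the split real form of $E_{n+1}$ with $n\ge4$. Its Dynkin diagram is a line of nodes $0,1,\dots,n-1$, with node $n$ attached to node $n-3$. Deleting node $0$ leaves $E_n$. The invariant form $\kappa$ is normalized by $(\alpha_j,\alpha_j)=2$.

Let $R$ be the irreducible module whose highest weight $\Lambda$ is the fundamental weight of node $0$, and let $v$ be its highest weight vector. The \emph{level} counts how often $\alpha_0$ is subtracted:
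\begin{equation}
R=R_0\oplus R_1\oplus R_2\oplus\cdots,\qquad R_0=\mathbb Rv,\qquad \g_jR_\ell\subset R_{\ell+j}.
\end{equation}
For $n=4,5,6,7$, the spacetime module $R_1$ has dimension $10,16,27,56$, and the worldvolume module $R_2$ has dimension $5,10,27,133+1$. For $n\ge8$ the elements of $R$ are finite sums and $R^*$ is the full dual, so every pairing below is finite.

For $e\in\g_j$ and $f\in\g_{-j}$ with $j>0$ we have
\begin{equation}
\label{fe}
fe\,v=j\,\kappa(f,e)\,v .
\end{equation}
Hence each $x\in R_1$ equals $\hat xv$ for a unique $\hat x\in\g_1$. Let $t^M\in\g_1$ and $\bar t_M\in\g_{-1}$ be dual bases of root vectors, and write $x=x_Mt^Mv$. Each $q\in R_2$ defines a map $\eta(q):R_1^*\to R_1$ by
\begin{equation}
\bar t_Mq=-\eta_{MN}(q)\,t^Nv,\qquad (\eta(q)\zeta)_M=\eta_{MN}(q)\zeta^N .
\end{equation}
This is the $E_n$-invariant tensor that generalizes $q^m\gamma_m$.

On $R\otimes R$ define the $\g$-invariant operator
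\begin{equation}
\Theta=\kappa^{\alpha\beta}t_\alpha\otimes t_\beta-(\Lambda,\Lambda)+1 ,
\end{equation}
where $t_\alpha$ runs over a basis of $\g$. We impose the $E_{n+1}$ section condition \cite{CP} on a subspace $\Sigma=\Sigma_1\oplus\Sigma_2$ with $\Sigma_\ell\subset R_\ell$:
\begin{equation}
\label{section}
\Theta(r\otimes r')=r'\otimes r\qquad\text{for all } r,r'\in\Sigma .
\end{equation}
Its restrictions to $\Sigma_1\otimes\Sigma_1$, $\Sigma_2\otimes\Sigma_1$ and $\Sigma_2\otimes\Sigma_2$ are the conditions $\cS$, $\cU$ and $\cV$. We assume $\Sigma_2\neq0$.

\subsection{Consequences of the section condition}

The nodes other than $n-1$ generate $\mathfrak{so}(n,n)$, under which $v$ generates the vector representation. Let $q^1$ be the lowest vector of this representation. It has level 2 and weight $w=\Lambda-\beta$, where
\begin{equation}
\beta=2(\alpha_0+\dots+\alpha_{n-3})+\alpha_{n-2}+\alpha_n .
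\end{equation}

We first show that every nonzero $q\in\Sigma_2$ is a multiple of an $E_n$ image of $q^1$. By the theorem of Kostant and Peterson--Kac \cite{PK}, the equation $\Theta(q\otimes q)=q\otimes q$ says that $q$ is a multiple of a group image of $v$. Call a weight extremal if it is in the Weyl orbit of $\Lambda$. By the Bruhat decomposition, $q$ is an $E_n$ image of an extremal weight vector plus terms of lower level. The latter vanish because $q$ has a definite level.

Choose this extremal weight $\Lambda-\beta'$, with $\beta'=\sum b_j\alpha_j$, to be $E_n$-dominant. Then $b_0=2$, $(\beta',\beta')=4$, and $(\beta',\alpha_j)\le0$ for $j\ge1$. Its reflection in $\alpha_0$ has level $b_1-1$. This is not zero, because only $\Lambda$ has level 0 and its reflection has level 1. Thus $b_1\ge2$, and
\begin{equation}
4=2(4-b_1)+\sum_{j\ge1}b_j(\beta',\alpha_j)
\end{equation}
forces $b_1=2$ and $(\beta',\alpha_j)=0$ whenever $j\ge1$ and $b_j>0$. Solving these equations along the diagram gives $\beta'=\beta$, as claimed.

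Identities involving a single $q\in\Sigma_2$ can therefore be checked for $q=q^1$. Since $\beta$ has norm 4 it is not a root, so
\begin{equation}
\label{g2}
\g_{-2}\,q=0 .
\end{equation}
It follows that $\eta(q)$ is symmetric. Its image is $J_q:=\g_{-1}q$.

A positive root $\alpha$ that contains $\alpha_0$ once and $\alpha_{n-1}$ $m$ times has $(w,\alpha)=m-1$. An extremal vector is annihilated by the root space of $\alpha$ whenever $(w,\alpha)\ge0$, so only the roots of $\mathfrak{so}(n,n)$ contribute to $J_{q^1}$. Hence $J_{q^1}$ is the $2(n-1)$-dimensional subspace of the vector representation orthogonal to $v$ and $q^1$. Normalize the invariant metric of that representation by $(v,q)_q=1$. Its invariance gives
\begin{equation}
\label{oneq}
\hat x\,x'=-(x,x')_q\,q,\qquad (\eta(q)\zeta,x')_q=\pr\zeta{x'}\qquad (x,x'\in J_q).
\end{equation}

Now take $q,q'\in\Sigma_2$ and $a,a'\in\Sigma_1$. The components of (\ref{section}) in $R_1\otimes R_2$, $R_1\otimes R_3$ and $R_0\otimes R_2$ are
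\begin{equation}
\bar t_Mq\otimes t^Ma=a\otimes q,\qquad \bar t_Mq\otimes t^Mq'=0,\qquad v\otimes\hat a\,a'=0 .
\end{equation}
With $J=\sum_{q\in\Sigma_2}J_q$, these say that
\begin{equation}
\label{three}
\Sigma_1\subset J_q\quad(q\ne0),\qquad \hat x\,q=0\quad(x\in J),\qquad \hat a\,a'=0 .
\end{equation}

Finally, $J$ is abelian:
\begin{equation}
\label{abelian}
[\hat x,\hat x']=0\qquad(x,x'\in J).
\end{equation}
Indeed, for $x'=\bar t_Mq$, eq.~(\ref{three}) gives $\hat xx'=[\hat x,\bar t_M]q\in\g_0\Sigma_2$. So $[\hat x,\hat x']v\in\g_0\Sigma_2$, which is annihilated by $\g_{-2}$ because of (\ref{g2}). Eq.~(\ref{fe}) then gives (\ref{abelian}). Each $\hat x$ is thus a sum of commuting conjugates of real root vectors, and $e^{\hat x}$ acts on any element of $R$ as a finite sum.

\subsection{The Lagrangian}

Let $q^i$, $i=1,\dots,k$, be a basis of $\Sigma_2$ and $a^I$ a basis of $\Sigma_1$. The fields are $X(\tau,\sigma)\in R_1^*$ and $P(\tau,\sigma)\in\Sigma_1$. The restriction on $P$ is the dimensional reduction condition of \cite{LS2}. Backgrounds and gauge parameters are arbitrary functions of $\tau$, $\sigma^i$ and $\phi^I=\pr X{a^I}$. We write $\partial_i$ and $\partial_I$ for their partial derivatives, and $D_i$ for the total derivative on the worldvolume. The currents are
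\begin{equation}
\label{Z}
\dd=P+\eta(q^i)\partial_iX\in J,\qquad \Gamma=e^{\hat\dd},\qquad Z=\Gamma v=v+\dd-\cS+\cdots ,
\end{equation}
where $\cS=-\frac12\hat\dd\,\dd$.

The background consists of a quadratic form $G$ on $R$, positive on $Z$, and a vector $\cA\in R^*$. In exceptional field theory these are the generalized metric, including the lapse, and the time component of the vector field. The Lagrangian is
\begin{equation}
\label{action}
\boxed{\ L=\pr{\dot X}P+\tfrac12\pr{\dot X}{\eta(q^i)\partial_iX}-H,\qquad H=\sqrt{G(Z,Z)}+\pr\cA Z .\ }
\end{equation}
It is built from $E_n$-invariant tensors, and $v$ is an $E_n$ singlet. The second term is the usual first-order kinetic term for selfdual fields \cite{chiral}. It replaces the second class constraint that removes the anti-selfdual current in \cite{LS2}.

We will need two identities. From (\ref{oneq}) and (\ref{three}) we have $\hat\dd\,a^I=-q^i\partial_i\phi^I$ and $\hat\dd\,q^i=0$. Therefore
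\begin{equation}
\label{chain}
\Gamma^{\pm1}q^i=q^i,\qquad \Gamma^{\pm1}a^I=a^I\mp q^i\partial_i\phi^I .
\end{equation}
The second identity is the Gau\ss{} law, which now holds off shell: for every $\zeta\in R_1^*$,
\begin{equation}
\label{gauss}
\widehat{\eta(q^i)\zeta}\;D_i\dd=-q^i\pr\zeta{D_i\dd}.
\end{equation}
For the $P$ term in $\dd$ this is (\ref{oneq}), since $\Sigma_1\subset J_{q^i}$. The $X$ term contains $\partial_i\partial_jX$, which is symmetric in $i$ and $j$. It therefore follows by polarizing in $q\in\Sigma_2$ the relation $\widehat{\eta(q)\zeta}\,\eta(q)\zeta'=-\pr\zeta{\eta(q)\zeta'}\,q$, which is again (\ref{oneq}).

\section{Algebras and Backgrounds}
\label{S:algebra}

Let $e^s$ run over the basis $a^I,q^i$ of $\Sigma$. For $\xi\in R^*$ put $\xi^s=\pr\xi{e^s}$. The generalized Lie derivative of $E_{n+1}$ \cite{CP} can be written as
\begin{equation}
\label{Lie}
\pr{\cL_\xi\chi}Z=\xi^s\pr{\partial_s\chi}Z+\pr\chi{\rho_\xi Z},\qquad \rho_\xi Z=-(\partial_s\xi\otimes1)\,\Theta(e^s\otimes Z).
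\end{equation}
It extends to $G$ by the Leibniz rule. On the worldvolume fields we define
\begin{equation}
\label{delta}
\delta_\xi X=(\xi\circ\Gamma)|_{R_1},\qquad \delta_\xi P=-\pr{\partial_I\xi}Z\,a^I .
\end{equation}
By (\ref{chain}), $\delta_\xi\phi^I=\xi^I-\xi^i\partial_i\phi^I$.

The main result of this section is the off-shell identity
\begin{equation}
\label{main}
\boxed{\ \delta_\xi Z=\rho_\xi Z-D_i(\xi^iZ).\ }
\end{equation}
To prove it we multiply both sides by $\Gamma^{-1}$. Below, $\eta(q)$ acts on an element of $R^*$ through its restriction to $R_1$.

Because $J$ is abelian, $\Gamma^{-1}\delta_\xi Z=\delta_\xi\dd$ and $D_i\Gamma=\Gamma\,\widehat{D_i\dd}$. The left side is therefore
\begin{equation}
\label{left0}
\delta_\xi\dd=-\pr{\partial_I\xi}Z\,a^I+\eta(q^i)(D_i\xi\circ\Gamma)+\eta(q^i)\big(\xi\circ\Gamma\,\widehat{D_i\dd}\big).
\end{equation}
Pair the last term with $\zeta\in R_1^*$. Using in turn the symmetry of $\eta$, (\ref{abelian}), (\ref{gauss}) and (\ref{chain}), we get
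\begin{equation}
\pr\xi{\Gamma\,\widehat{D_i\dd}\,\eta(q^i)\zeta}=\pr\xi{\Gamma\,\widehat{\eta(q^i)\zeta}\,D_i\dd}=-\xi^i\pr\zeta{D_i\dd}.
\end{equation}
So the last term of (\ref{left0}) equals $-\xi^iD_i\dd$.

For the right side, $\Theta$ commutes with $\Gamma\otimes\Gamma$, and (\ref{chain}) gives
\begin{equation}
\partial_s\xi\otimes\Gamma^{-1}e^s=\partial_I\xi\otimes a^I+D_i\xi\otimes q^i .
\end{equation}
We thus need $\Theta$ only on $r\otimes v$. Only the Cartan subalgebra and the $\g_j$ with $j>0$ act nontrivially on $v$. For $r\in R_\ell$ this gives
\begin{equation}
\label{Thetav}
\Theta(r\otimes v)=(1-\ell)\,r\otimes v+\sum_{j>0}\bar t_{(j)}r\otimes t_{(j)}v ,
\end{equation}
with a sum over dual bases of $\g_{-j}$ and $\g_j$. By (\ref{g2}), for any $\zeta\in R^*$,
\begin{equation}
(\zeta\otimes1)\Theta(a\otimes v)=\pr\zeta v\,a,\qquad (\zeta\otimes1)\Theta(q\otimes v)=-\pr\zeta q\,v-\eta(q)\zeta .
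\end{equation}
Hence
\begin{align}
\Gamma^{-1}\rho_\xi Z&=-\pr{\partial_I\xi}Z\,a^I+\eta(q^i)(D_i\xi\circ\Gamma)+(D_i\xi^i)\,v,\nonumber\\
\Gamma^{-1}D_i(\xi^iZ)&=(D_i\xi^i)\,v+\xi^iD_i\dd .
\end{align}
The difference of these two lines is (\ref{left0}), which proves (\ref{main}).

\paragraph{Gauge invariance.}
Let $f(\tau,\sigma,\phi,Z)$ be homogeneous of degree one in $Z$. Combining (\ref{main}) with $\delta_\xi\phi^I$ gives
\begin{equation}
\label{f}
\delta_\xi f=\cL_\xi f-D_i(\xi^if),\qquad \cL_\xi f:=\xi^s\partial_sf+\frac{\partial f}{\partial Z}\cdot\rho_\xi Z .
\end{equation}
Up to total derivatives, the general variation of the kinetic terms in (\ref{action}) is $-\pr{\delta X}{\dot\dd}+\pr{\dot X}{\delta P}$. For (\ref{delta}) this becomes
\begin{equation}
\label{kin}
-\pr\xi{\dot Z}-\dot\phi^I\pr{\partial_I\xi}Z=-\frac{d}{d\tau}\pr\xi Z+\pr{\partial_\tau\xi}Z .
\end{equation}
Applying (\ref{f}) to $H$, we conclude that $L$ changes by a total derivative when (\ref{delta}) is accompanied by
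\begin{equation}
\delta G=-\cL_\xi G,\qquad \delta\cA=\partial_\tau\xi-\cL_\xi\cA .
\end{equation}
For $n=7$ there are also the constrained gauge transformations of $E_8$ field theory \cite{E8}. Those with parameter in $\Sigma\subset{\bf248}$ annihilate $Z$, since they annihilate $v$ and $\Gamma$ preserves $\Sigma$.

\paragraph{Brackets.}
Eq.~(\ref{kin}) says that $\delta_\xi$ is the Hamiltonian flow of $Q(\xi)=\int d^k\sigma\,\pr\xi Z$. Taking $f=\pr\chi Z$ in (\ref{f}), and dropping the boundary term, gives
\begin{equation}
\label{bracket}
\{Q(\chi),Q(\xi)\}=Q(\cL_\xi\chi).
\end{equation}
No constraint beyond (\ref{section}) has been used. Three special cases extend the algebras of \cite{LS2} to all $n$.
\begin{itemize}
\item Parameters in $R_1^*$ that depend only on $\sigma$ give the linear current algebra
\[
\{\dd_M(\sigma),\dd_N(\sigma')\}=\eta_{MN}(q^i)\,\partial_i\delta(\sigma-\sigma').
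\]
\item For parameters in $R_1^*$ that depend only on $\phi$, only the $\g_0$ part of $\Theta$ enters (\ref{Lie}). The charges $\int\xi^M\dd_M$ then close on the generalized Lie derivative of $E_n$.
\item For parameters in $R_2^*$ that depend only on $\sigma$, again only $\g_0$ enters. The Virasoro generators $\cS$ then close among themselves, on the $E_n$ generalized Lie derivative of the worldvolume module.
\end{itemize}

The first case shows that the exponential in (\ref{Z}) is forced. For those parameters $\xi^i=0$, the variation $\delta_\xi\dd=\eta(q^i)\partial_i\xi$ takes any value in $J$ at a given point, and $\rho_\xi=\widehat{\delta_\xi\dd}$. So any function $Z(\dd)$ that obeys (\ref{main}) satisfies $dZ=\widehat{d\dd}\,Z$, and equals $e^{\hat\dd}Z(0)$.

\paragraph{The quadratic theory.}
Take $G=\sum_\ell T^{2-\ell}G_\ell$, with $G_\ell$ a form on $R_\ell$ and $G_0(v,v)=1$. Take $\cA=-u$ with $u\in R_2^*$. For large tension $T$,
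\begin{equation}
H=T+\tfrac12G_1(\dd,\dd)+\pr u\cS+O(1/T).
\end{equation}
Write $G_1$ as a scale factor times an $E_n$ generalized metric, which may have any signature. Varying this factor and $u$ imposes the Virasoro constraints $\mathcal T=0$ and $\cS=0$ of \cite{LS2} on the selfdual current.

\section{Sectioning}
\label{S:sections}

\subsection{All solutions}

We have shown that $\Sigma_2$ lies in the $E_n$ module generated by $q^1$, which is the fundamental module of node $n-1$. The $R_2\otimes R_2$ component of (\ref{section}) is the $E_n$ section condition for this module. Each of its solutions is conjugate to the span of the vectors obtained from $q^1$ by applying successive lowering operators along a path in the Dynkin diagram that starts at node $n-1$ \cite{CP}.

The reason is as follows. By the analogue of (\ref{Thetav}), a vector on a section with the highest weight vector has level at most one with respect to the marked node. One deletes that node and repeats the argument. After the trivalent node the problem is to find linear spaces of matrices of rank at most one, and these have a fixed row space or a fixed column space.

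There are two paths. The path $n-1,\dots,n-k+1$ gives $\dim\Sigma_2=k$ for $1\le k\le n$. The path $n-1,n-2,n-3,n$ gives a second solution of dimension five, which we call $5'$.

By (\ref{three}), $\Sigma_1\subset\bigcap_iJ_{q^i}$. For $k=1$, the condition $\hat aa'=0$ says that $\Sigma_1$ is null in $J_{q^1}=\mathbb R^{n-1,n-1}$, so there are two families of maximal solutions.

For $k\ge2$, write the simple roots of $\mathfrak{so}(n,n)$ as $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $0\le j\le n-2$, and $\alpha_n=\epsilon_{n-2}+\epsilon_{n-1}$. The space $J_{q^i}$ is spanned by the vectors of weight $\Lambda-\alpha$, where $\alpha$ is a positive root containing $\alpha_0$ once and having inner product $-1$ with the weight of $q^i$. For $q^1$ these roots are $\epsilon_0\pm\epsilon_j$. The intersection keeps those orthogonal to every simple root on the path:
\begin{align}
k=2:&\quad \epsilon_0-\epsilon_j\ \ (1\le j\le n-2)\quad\text{and}\quad\epsilon_0+\epsilon_{n-1},\nonumber\\
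3\le k\le n:&\quad \epsilon_0-\epsilon_j\ \ (1\le j\le n-k),\\
5':&\quad \epsilon_0-\epsilon_j\ \ (1\le j\le n-4).\nonumber
\end{align}
The examples below attain these bounds. Thus table~\ref{T:sections} lists every solution with $\Sigma_1$ maximal, and all others are obtained by shrinking $\Sigma_1$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}
\hline
$\Sigma_2$ & $\dim\Sigma_1$ & Fields & Brane\\
\hline
$k=1$ & $n-1$ & $n-1$ scalars & IIA or IIB string\\
$k=2$ & $n-1$ & $n-1$ scalars & M2\\
$3\le k\le n$ & $n-k$ & vector and $n-k$ scalars & D$k$\\
$5'$ & $n-4$ & chiral 2-form and $n-4$ scalars & M5\\
\hline
\end{tabular}
\caption{Solutions of the three section conditions at rank $n$. Each has $n-1$ local degrees of freedom.}
\label{T:sections}
\end{table}

To identify the branes we use the M-theory and type II decompositions of $R$ \cite{Hull,CSW}. In these, $\Sigma$ is the ordinary cotangent space of a space with coordinates $x^\mu=(\sigma^i,\phi^I)$, of dimension $n+1$ or $n$ respectively. We take for $v$ the charge of a flat brane along the $\sigma^i$. It is an extremal weight vector, so this choice differs from that of section~\ref{S:action} by a Weyl transformation.

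We write $\vol=d\sigma^1\wedge\dots\wedge d\sigma^k$, and $[\omega]$ for the coefficient of $\vol$ in $\omega$. We write $y^*$ for the linear transformation $d\phi^I\mapsto d\phi^I+y^I_i\,d\sigma^i$. Each case is then treated in the same three steps.

First, we exhibit commuting generators and compute $Z$. Each generator is a real root vector that moves $v$ and whose square annihilates $v$, so it has level one. The momenta $p_I$ appear at first order and the $p_i$ at second order. Hence $\Sigma$ splits as required, and $\cS_i=-p_i$.

Second, we read off $\eta$. Suppose $\hat xx'$ has a component along $q^i$ for weight vectors $x$ and $x'$. Taking the adjoint with respect to the contravariant form on $R$ shows that the weight of $x'$ occurs in $J_{q^i}$. These weights have multiplicity one, so $x'\in J_{q^i}$. In every case $\cS_i$ will be a nondegenerate form in $2(n-1)$ variables, which must therefore be coordinates on all of $J_{q^i}$. By (\ref{oneq}), $\eta(q^i)$ is the inverse of the form $2\cS_i$.

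Third, we compare with the phase-space action of the conventional brane. Write the spacetime metric with lapse $N$, shift $N^\mu$ and spatial metric $g_{\mu\nu}$, and choose the gauge $x^0=\tau$, $x^i=\sigma^i$. The spatial constraints determine $p_i$. As we will see, the Hamiltonian constraint takes the form
\begin{equation}
\label{ADM}
N^{-2}(\tilde p_0-N^\mu\tilde p_\mu)^2=|\cE Z|^2 .
\end{equation}
Here $\cE$ is the usual generalized vielbein, and $\tilde p_0-p_0$ and $\tilde p_\mu$ are linear in $Z$. The positive-energy solution for $-p_0$ is then the Hamiltonian in (\ref{action}), with $G(Z,Z)=N^2|\cE Z|^2$. The shift and the time components of the potentials make up $\cA$.

\subsection{Subsectioning F$\to$F1 and M2}

For $k=1$ in either type II frame, and $k=2$ in the M-theory frame, a generalized vector begins with $u+\omega$, a vector and a $k$-form. A $(k+1)$-form generator $c$ maps $u$ to $\iota_uc$. Exponentiating $y$ and $c=\pi_I\,d\phi^I\wedge\vol$ on $v$ gives
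\begin{equation}
\pr{u+\omega}Z=[y^*(\omega+\iota_uc)],\qquad p_I=\pi_I,\qquad \cS_i=\pi_Iy^I_i ,
\end{equation}
with $n-1$ values of $I$. Define the components of $X$ by $\pr X\dd=\phi^I\pi_I+\tilde\phi^i_Iy^I_i$. Then (\ref{Z}) gives
\begin{equation}
\label{scalars}
y^I_i=\partial_i\phi^I,\qquad \pi_I=P_I+\partial_i\tilde\phi^i_I ,
\end{equation}
and the kinetic terms reduce to $\pi_I\dot\phi^I$ up to total derivatives. The field $\tilde\phi$ is absorbed into $\pi$, and the other components of $X$ do not appear.

The conventional string and membrane, coupled to a potential $C_{k+1}$, have the constraints
\begin{equation}
p_\mu\partial_ix^\mu=0,\qquad \tilde p^{\,2}+\det g_{ij}=0,\qquad \tilde p_\mu=p_\mu-[y^*\iota_\mu C_{k+1}],
\end{equation}
where $g_{ij}$ is the induced metric and $\tilde p^{\,2}$ includes the time component. The first constraint is $p_i=-\cS_i$. The second is (\ref{ADM}), because $\det g_{ij}$ is the squared norm of the $k$-vector part of $Z$.

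\subsection{Subsectioning F$\to$M5}

In the M-theory frame a generalized vector begins with $\chi=u+\omega+\varsigma$, where $\omega$ is a 2-form and $\varsigma$ a 5-form. The 3-form and 6-form generators act by \cite{CSW}
\begin{equation}
\label{twist}
e^{c+\tilde c}\chi=u+(\omega+\iota_uc)+\big(\varsigma+c\wedge\omega+\tfrac12c\wedge\iota_uc+\iota_u\tilde c\big)+\cdots .
\end{equation}
Take $\pr\chi v=[\varsigma]$. Exponentiate $y$, a 3-form $h$ along the $\sigma^i$, and the 6-form $\pi_I\,d\phi^I\wedge\vol$. The result is
\begin{equation}
\pr\chi Z=p_\mu u^\mu+[y^*(h\wedge\omega+\varsigma)],\qquad p_I=\pi_I,\qquad \cS_i=\pi_Iy^I_i-\tfrac12[h\wedge\iota_ih].
\end{equation}
For fixed $i$, $\cS_i$ involves only the six components of $h$ that contain $d\sigma^i$. Its rank is $2(n-4)+6=2(n-1)$, as required. Since $\dim\Sigma_1=n-4$, this is the solution $5'$.

Add the term $-[b\wedge h]$ to $\pr X\dd$, where $b$ is a 2-form. Inverting $2\cS_i$ gives (\ref{scalars}) together with $h=db$, and
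\begin{equation}
L=\pi_I\dot\phi^I-\tfrac12[\dot b\wedge db]-H .
\end{equation}

The phase-space form of the M5-brane in a general background was derived in \cite{BST,HKa}. After the selfduality constraint is solved, it has this kinetic term and the spatial constraints $p_i=-\cS_i$. Its Hamiltonian constraint is $\tilde p^{\,2}+|\tilde z_2|^2+|z_5|^2=0$, where $z_5(\varsigma)=[y^*\varsigma]$ and
\begin{align}
\tilde z_2(\omega)&=[y^*((h+C_3)\wedge\omega)],\nonumber\\
\tilde p_\mu&=p_\mu+\big[y^*\big(h\wedge\iota_\mu C_3+\tfrac12C_3\wedge\iota_\mu C_3+\iota_\mu C_6\big)\big].
\end{align}
These are eqs.~(2.9)--(2.11) of \cite{HKa} at unit tension, with the worldvolume orientation reversed and $h=-F$. By (\ref{twist}), $(\tilde p,\tilde z_2,z_5)$ is the image of $Z$ under $e^{C_3+C_6}$. So this constraint is (\ref{ADM}).

\subsection{Subsectioning F$\to$D$k$}

In a type II frame, $R$ begins with a vector and a spinor of $\mathfrak{so}(n,n)$. We write the vector as a linear function $z(u,e)=p_\mu u^\mu+s^\mu e_\mu$ of a vector $u$ and a 1-form $e$. We write the spinor as a linear function $\psi$ on forms whose degree has the parity of $k$. A Ramond--Ramond generator is a form $C$ of the opposite parity. It annihilates the vector and maps the spinor to
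\begin{equation}
(C\psi)(u,e)=\psi(\iota_uC+e\wedge C).
\end{equation}

Take $v(\omega)=[\omega]$. Exponentiate $y$, a 2-form $F$ along the $\sigma^i$, and $C=\pi_I\,d\phi^I\wedge\vol+E^j\iota_j\vol$. This gives $Z=(z,\psi)$ with $\psi(\omega)=[y^*\omega\wedge e^F]$ and $z=C\psi$. Using $F\wedge\iota_i\iota_j\vol=-F_{ij}\vol$, we find
\begin{equation}
p_I=\pi_I,\qquad s^i=E^i,\qquad s^I=E^jy^I_j,\qquad \cS_i=\pi_Iy^I_i+F_{ij}E^j .
\end{equation}
The rank of $\cS_i$ is $2(n-k)+2(k-1)=2(n-1)$. For $k\ge3$, only the directions $\pi_I$ are common to all the $J_{q^i}$. So this is the solution in the third row of table~\ref{T:sections}.

Add the terms $A_jE^j+\frac12\tilde A^{ij}F_{ij}$ to $\pr X\dd$ in place of the 2-form term. Inverting $2\cS_i$ gives (\ref{scalars}) and
\begin{equation}
F_{ij}=\partial_iA_j-\partial_jA_i,\qquad E^j=\partial_i\tilde A^{ij},\qquad L=\pi_I\dot\phi^I+E^j\dot A_j-H .
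\end{equation}
Thus the Born--Infeld vector is a component of $X$, and $E^j$ is the general local solution of its Gau\ss{} law $\partial_jE^j=0$.

The conventional action is
\begin{equation}
-\int e^{-\Phi}\sqrt{-\det(g+\mathcal F)}+\int\mathcal C\wedge e^F,\qquad \mathcal F=F+B,
\end{equation}
where $B$ has been absorbed into the Ramond--Ramond polyform $\mathcal C$. Its phase-space form \cite{BT,HKi} has the above kinetic term and Gau\ss{} law, and the constraints
\begin{equation}
p_\mu\partial_ix^\mu+F_{ij}E^j=0,\qquad \tilde p^{\,2}+\tilde s^{\,2}+e^{-2\Phi}\det(g_{ij}+\mathcal F_{ij})=0 .
\end{equation}
The first is $p_i=-\cS_i$. In the second, the contributions of $\mathcal C$ and $B$ have been subtracted from the momenta:
\begin{equation}
\tilde s^\mu=(z-\mathcal C\psi)^\mu,\qquad \tilde p_\mu=(z-\mathcal C\psi)_\mu-B_{\mu\nu}\tilde s^\nu .
\end{equation}
Together with $\tilde\psi(\omega)=\psi(e^B\wedge\omega)$, these form the image of $Z$ under $e^{-\mathcal C}$ followed by $e^B$. In an orthonormal frame, $\det(1+\mathcal F)$ is the sum of the squared Pfaffians of the principal submatrices of $\mathcal F$. Therefore $\det(g_{ij}+\mathcal F_{ij})=|\tilde\psi|^2$, and the Hamiltonian constraint is (\ref{ADM}).

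\section{Conclusions}
\label{S:end}

The F-theory brane of rank $n$ has a nonlinear completion, obtained by exponentiating its current in $E_{n+1}$. The three section conditions become one, and the background gauge symmetry grows from $E_n$ to $E_{n+1}$. The choice of worldvolume section then selects the brane.

For $n=4$, the five-brane of \cite{LS1} is completed to the M5-brane without transverse scalars. For $n=5$, null lines and null 2-, 3- and 4-planes in the ten-dimensional worldvolume of \cite{LS2} give the string, M2, D3 and D4. The two families of null 5-planes give D5 and M5. For $n=9$ all spatial directions of M-theory and type II theory are present, and one action with manifest $E_9$ symmetry describes the string, M2, M5 and D3 through D9.

Several things remain to be done. Our action is in static gauge, so it describes branes that are graphs over the worldvolume section, and Lorentz invariance is not manifest. For $n<9$ the remaining $9-n$ transverse directions have been omitted. We have not included fermions or considered quantization. Since $Z$ is the local density of BPS charge, it is a natural starting point for a supersymmetric extension.

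\end{document}
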